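# The exact price of certifying a reliability set without a model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many binary experiments are needed to control the false inclusion risk of a reliability set when nothing is assumed about the response surface. Calibrating an arbitrary working model to level α, with slack ε and confidence 1−δ, takes Θ(ε⁻² log(2α/ε) log(1/δ)) experiments. The minimax mean squared error for estimating the risk of the whole domain from n experiments is asymptotic to

$$\frac{p(1-p)}{4\sqrt{2\pi e}}\cdot\frac{\log n}{n},$$

where p is the target reliability. The optimal design replicates a point while its z-score exceeds one. We also settle the worst-case complexity of scalar nested expectations: multilevel Monte Carlo is optimal for Lipschitz outer functions, while for convex ones exactly one logarithmic factor can be saved.

## 1. Introduction

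Fix $p\in(0,1)$ and put $\sigma^2=p(1-p)$. An experiment at $x\in[0,1]^d$ returns an independent $Y\sim\mathrm{Bernoulli}(\eta(x))$. The *surface* $\eta$ is an arbitrary measurable function, and the reliability set is $\{\eta\ge p\}$. Following Dette, Liu and Yu [1], the *false inclusion risk* of declaring $S$ reliable is

$$R_\eta(S)=\int_S (p-\eta(x))_+\,dx .$$

A procedure with budget $n$ performs at most $n$ experiments. It chooses each point using past responses and private randomness, and it may repeat points. It is *nonadaptive* if the points do not depend on the responses.

A working model ranks the points of the cube. After breaking ties it gives a *chain*: increasing sets $(S_\lambda)_{0\le\lambda\le1}$ of volume $|S_\lambda|=\lambda$. The aim of [1] is to pick a member of the chain with risk at most $\alpha$, in finite samples, without undue conservatism, and however bad the model is.

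### Previous results

The finite-sample guarantee in [1, Theorem 3] controls a surrogate loss. It requires $\alpha$ to exceed $\int\min(1-\eta,1-p)$, which does not shrink with $n$. The guarantee at arbitrary levels [1, Theorem 5] is asymptotic. It assumes that $|\eta-p|$ is bounded below and that $\eta$ is a function of the working model's score.

Conformal risk control for non-monotone losses [2, 3] requires an observable loss. Optimal subgroup selection [4] assumes smoothness. Barber [5] proved that distribution-free inference on $\eta$ from unreplicated data has an error floor, and [6] uses repeated measurements to get around related obstacles in prediction.

With replication, $R_\eta(S)$ is a nested expectation $E f(E[Z\mid X])$. For Lipschitz $f$, multilevel Monte Carlo (MLMC) attains root mean squared error $\varepsilon$ at cost $O(\varepsilon^{-2}\log^2(1/\varepsilon))$ [7, §1.1]. For a hinge $f$, the cost drops to $O(\varepsilon^{-2})$ under a bounded-density condition near the kink [8, 9]. Other functionals of a population of adaptively sampled means are studied in [10, 11].

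To my knowledge, the best assumption-free bounds on the minimax mean squared error for $R_\eta(S)$ were therefore $\Omega(1/n)$ and $O(\log^2 n/n)$.

### New results

**Theorem 1 (exact minimax risk).** For every measurable $S$ with $|S|>0$,

$$\inf_{\text{budget }n}\ \sup_\eta\ E_\eta\big(\hat R-R_\eta(S)\big)^2=(1+o(1))\,\frac{|S|^2\,p(1-p)}{4\sqrt{2\pi e}}\,\frac{\log n}{n}.$$

Over nonadaptive procedures the minimax risk has order $(\log n)(\log\log n)/n$.

Taking $p=1/2$ shows that the minimax mean squared error for the Bayes error $\int\min(\eta,1-\eta)$ is asymptotic to $\log n/(4\sqrt{2\pi e}\,n)$.

Call $\hat\lambda$ *$(\alpha,\varepsilon)$-calibrated* if $R_\eta(S_{\hat\lambda})\le\alpha$ and $S_{\hat\lambda}$ contains every $S_\lambda$ of risk at most $\alpha-\varepsilon$.

**Theorem 2 (optimal calibration).** Let $0<\varepsilon\le\alpha\le p/4$ and $0<\delta\le1/8$, and fix any chain. The least budget that gives an $(\alpha,\varepsilon)$-calibrated $\hat\lambda$ with probability at least $1-\delta$ for every $\eta$ is

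$$\Theta\Big(\varepsilon^{-2}\log\frac{2\alpha}{\varepsilon}\,\log\frac1\delta\Big).$$

The constants depend only on $p$.

Replication cannot be avoided, as this adaptation of Barber's argument shows.

**Proposition 3.** Suppose a procedure with any finite budget never repeats a point, and $P_\eta(R_\eta(S_{\hat\lambda})\le\alpha)\ge1-\delta$ for all $\eta$. Then $P_\eta\big(p\int_{S_{\hat\lambda}}(1-\eta)\le\alpha\big)\ge1-\delta$ for all $\eta$.

For example, take $p=0.9$, $\alpha=0.01$ and $\eta\equiv0.95$. The whole cube is safe, yet with probability at least $1-\delta$ at most $2/9$ of it is certified, whatever the budget.

For the last theorem, let $E[Z\mid X]\in[0,1]$ and $\mathrm{Var}(Z\mid X)\le1$. An algorithm can sample $X$, and pays one unit for each conditional sample of $Z$.

**Theorem 4 (nested expectations).** Consider estimating $Ef(E[Z\mid X])$ with worst-case root mean squared error $\varepsilon$.

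(a) For every convex Lipschitz $f$, expected cost $O(\varepsilon^{-2}\log(1/\varepsilon))$ suffices. This order is necessary for $f(y)=(p-y)_+$.

(b) There is a Lipschitz $f$ for which every algorithm needs expected cost $\Omega(\varepsilon^{-2}\log^2(1/\varepsilon))$.

Theorem 1 is asymptotic, and I have not tuned the procedures for small budgets.

Below, $\varphi$ is the standard normal density, so $\varphi(1)=1/\sqrt{2\pi e}$. Constants $C$ depend at most on $p$ and may change between occurrences.

## 2. Upper bounds up to constants

Experiments at a point $x$ give i.i.d. copies of $\xi=p-Y$, with mean $\theta=p-\eta(x)$. We want to estimate averages of $\theta_+$. Lemma 5 and Proposition 6 use only $|\theta|\le1$ and $\mathrm{Var}\,\xi\le1$.

The construction combines the MLMC telescoping sum with sequential inner sampling, as in [9, 12], and with asymmetric sequential tests, as in [13].

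**Lemma 5.** Let $c\in(0,1]$, $\zeta\in(0,1/2]$, and let $k\ge2$ be an integer. There is a sequential test $A\in\{0,1\}$ such that:

(a) $P(A=1)\le\zeta(1+|\theta|/c)^{-4}$ if $\theta\le c$.

(b) $P(A=0)\le81\cdot50^{-k}(c/\theta)^4$ if $\theta\ge3c$.

(c) Its root mean square cost is at most $C(k+\log(1/\zeta))^2c^{-2}$. Its mean cost is at most $Ckc^{-2}$ unless $c<\theta<3c/\zeta$.

*Proof.* Use independent blocks of $\lceil100/c^2\rceil$ observations. If the first three block means all exceed $2c/\zeta$, return 1. Otherwise run a walk from 0 that steps up when a new block mean exceeds $2c$ and steps down otherwise. Return 0 at $-k$, and return 1 at $k'=\lceil\log_2(2/\zeta)\rceil$.

Suppose $\theta\notin(c,3c)$. By Chebyshev's inequality, a block mean falls on the wrong side of $2c$ with probability at most $q=c^2/(100(\theta-2c)^2)\le1/100$. So the walk ever reaches distance $r$ against its drift with probability at most $(2q)^r$.

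If $\theta\le c$, then $q\le(1+|\theta|/c)^{-2}/25$ and $P(A=1)\le\zeta^2q^2+(2q)^{k'}$. This gives (a). If $\theta\ge3c$, then $2q\le\min(1,9c^2/\theta^2)/50$, which gives (b).

For any $\theta$, the squared distance from one of the two barriers increases by at least 1 per step in expectation. The duration therefore has mean at most $(k+k')^2$ from every starting point. By the Markov property its second moment is at most $2(k+k')^4$. If $\theta\le c$, Wald's identity bounds the mean duration by $2k$. If $\theta\ge3c/\zeta$, the walk is run with probability at most $\zeta^2$ and has mean duration at most $2k'$. ∎

Given $1=c_0>\dots>c_J$, let $A_j$ be this test with parameters $(c_j,\zeta_j,k)$, and put $A_{-1}=0$. Let $\bar\xi_j$ be the mean of $\lceil k/c_j^2\rceil$ observations. Using separate observations at the same point, set

$$D_j=\bar\xi_j\,(A_j-A_{j-1}),\qquad \pi_j=P_\theta(A_j\ne A_{j-1}).$$

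The means telescope to $\theta P_\theta(A_J=1)$. Hence

$$\Big|\sum_{j=0}^JE_\theta D_j-\theta_+\Big|\le3c_J,\qquad E_\theta D_j^2\le(\theta^2+c_j^2/k)\,\pi_j. \tag{1}$$

**Proposition 6.** Let $0<\varepsilon\le\alpha\le1$ and $\ell=\log_2(2\alpha/\varepsilon)$. There are parameters with $c_J\le2\varepsilon$, and integers $n_j$, such that for every $\theta$,

$$\sum_j\frac{E_\theta D_j^2}{n_j}\le C\varepsilon^2\Big(1+\frac{\theta_+}{\alpha}\Big),\qquad \sum_jn_j\,E_\theta\mathrm{cost}(D_j)\le\frac{C\ell}{\varepsilon^2}.$$

*Proof.* Take $k=2$ and $c_j=2^{-j}$, and let $J$ be the last index with $c_J\ge\varepsilon$. Put

$$\omega_j=\min(1,\alpha/c_j),\qquad\zeta_j=\omega_j^2/(2\ell),\qquad n_j=\lceil\omega_jc_j^2/\varepsilon^2\rceil .$$

Then $\sum_j\omega_j\le3\ell$ and $n_{j+1}\le n_j\le2\omega_jc_j^2/\varepsilon^2$.

By (1), the $j$th variance term is at most $\varepsilon^2\omega_j^{-1}(1+\theta^2/c_j^2)\pi_j$. By Lemma 5(a), the levels with $c_j\ge\theta$ contribute at most $C\varepsilon^2\sum_j\zeta_j/\omega_j\le C\varepsilon^2$. If $c_j<\theta$, then $\pi_j\le C(c_j/\theta)^4$ and $\omega_j^{-1}\le1+\theta/\alpha$. Summing a geometric series proves the first bound.

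By Lemma 5(c), the cost is at most

$$C\varepsilon^{-2}\sum_j\omega_j\big(1+\log^2(2/\zeta_j)\,\mathbf 1\{c_j<\theta<3c_j/\zeta_j\}\big).$$

The indicator terms with $c_j>\alpha$ sum to $O(\log^2(2\ell))$, because their weights are geometric. Among the levels with $c_j\le\alpha$, only $O(\log(2\ell))$ indicators are nonzero. The whole sum is $O(\ell+\log^3(2\ell))=O(\ell)$. ∎

**Upper bound in Theorem 2.** Let $r(\lambda)=R_\eta(S_\lambda)$, which is continuous and nondecreasing, and let $\lambda^*=\max\{\lambda:r(\lambda)\le\alpha\}$. Compute copies $D_{ji}$ of $D_j$ at independent uniform points $X_{ji}$, and set

$$\hat r(\lambda)=\sum_j\frac1{n_j}\sum_{i\le n_j}D_{ji}\,\mathbf 1\{X_{ji}\in S_\lambda\}.$$

The bias is at most $6\varepsilon$. Symmetrize with random signs and order the points along the chain. Doob's inequality then gives

$$E\sup_{\lambda\le\lambda^*}|\hat r(\lambda)-E\hat r(\lambda)|^2\le16\sum_j\frac{E[D_j^2;\,X\in S_{\lambda^*}]}{n_j}\le C\varepsilon^2\Big(1+\frac{r(\lambda^*)}\alpha\Big)\le C\varepsilon^2 .$$

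Run this with $\varepsilon$ divided by a large constant, and abort if the cost exceeds eight times the bound on its mean. With probability at least $3/4$, the run finishes with uniform error at most $\varepsilon/3$ on $[0,\lambda^*]$. The pointwise median $\tilde r$ of $O(\log(1/\delta))$ runs has this accuracy with probability at least $1-\delta$. Output

$$\hat\lambda=1\wedge\inf\{\lambda:\tilde r(\lambda)>\alpha-\varepsilon/2\}.$$

Work on the event that $\tilde r$ is accurate. If $\lambda^*<1$, then $\tilde r(\lambda^*)\ge\alpha-\varepsilon/3$, so $\hat\lambda\le\lambda^*$. If $r(\lambda)\le\alpha-\varepsilon$, then $\tilde r\le\alpha-2\varepsilon/3$ on $[0,\lambda]$, so $\hat\lambda\ge\lambda$. ∎

**Upper bound in Theorem 4(a).** Write $f(y)=f(0)+f'(0+)y+\int_{(0,1)}(y-t)_+f''(dt)$, where $f''$ is a finite measure. The linear part costs $O(\varepsilon^{-2})$. For the rest, draw $t$ from the normalized measure $f''$ together with $X$. Apply Proposition 6 to $\xi=Z-t$ with $\alpha=1$. ∎

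**Nonadaptive upper bound in Theorem 1.** Take $\alpha=1$ and sample points from $S$. Replace $A_j$ by the indicator that the mean of $\lceil Cc_j^{-2}\log(2/\zeta_j)\rceil$ observations exceeds $2c_j$. Hoeffding's inequality gives Lemma 5(a) and (b), so the mean squared error is still $O(\varepsilon^2)$. The cost is now deterministic, of order $\varepsilon^{-2}\ell\log(2\ell)$. ∎

## 3. The sharp upper bound

Sample points uniformly from $S$, so that the target is $|S|\,E\theta_+$. Fix $\gamma\in(0,1/10]$. We take the integer $k$ large in terms of $\gamma$ and $p$, and then let $n\to\infty$. In this section $O(\cdot)$ and $o(\cdot)$ may depend on $k$ and $\gamma$, and are uniform in $\theta$ and $\eta$.

### 3.1 A screen with a square-root boundary

Put $H=\sqrt k$, $T=\lceil ke^{2k}\rceil$ and $z_i=(\xi_1+\dots+\xi_i)/(\sigma\sqrt i)$. The *screen of size $m$* runs as follows.

1. Take $m$ observations. If $1<z_m\le\sqrt{1+H}$, continue with probability $(z_m^2-1)/H$. In all other cases, fail.
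2. Keep sampling, and fail as soon as $z_i\le1$. Pass if this has not happened by $i=Tm$.
3. Change a failure into a pass with probability $1/(HT)$.

Let $\beta\ge1/(HT)$ be the pass probability, $s\le Tm$ the mean cost, and $u=\theta\sqrt m/\sigma$.

**Lemma 7.** There are $m_0\ge3$ and $\iota>0$, depending on $k$ and $p$, such that for $m\ge m_0$:

(a) If $e^{-k}/4\le u\le1$, then $H\beta\ge(1-C/k)u^2$.

(b) If $|u|\le\iota$, then $\beta\le2/(HT)$ and $s\le m(2+\varphi(1)H^{-1}\log T)$.

(c) If $|u|\ge1/\iota$, then $\beta\le2/(HT)$ and $s\le2m$.

*Proof.* The variable $z_m$ has mean $u$ and variance at most $C$. So (c) follows from Chebyshev's inequality.

For (a) and (b), compactness reduces the claims to strict inequalities in the limit $m\to\infty$ with $u$ convergent. By Donsker's theorem, steps 1 and 2 converge to the same rule for $B_t=W_t+ut$ on $[1,T]$, where $W$ is standard Brownian motion. Here we use that $B$ crosses the boundary immediately after touching it. If $Q_u(t)$ is the limiting probability of surviving to time $t$, then $s/m\to1+\int_1^TQ_u(t)\,dt$.

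By time inversion, $\hat B_r=rB_{1/r}$ is a Brownian motion started at $u$. So $M_r=\hat B_r^2-r$ is a martingale, and

$$HQ_u(t)=E\big[M_1;\ M_1\le H,\ \hat B_r>\sqrt r\text{ for all }r\in[1/t,1]\big].$$

For $u=0$, drop the constraint $M_1\le H$ and apply optional stopping:

$$HQ_0(t)\le E[M_{1/t};\ \hat B_{1/t}>t^{-1/2}]=\frac1t\int_1^\infty(z^2-1)\varphi(z)\,dz=\frac{\varphi(1)}t .$$

This proves (b).

For $0<u\le1$, stop $M$ when it first hits 0. Then $M\ge0$ and $EM_r=u^2$. For $r\le1$, Itô's formula gives

$$\frac d{dr}EM_r^3=12E[M_r(M_r+r)]\le6EM_r^3+18u^2 .$$

By Gronwall's inequality, $EM_1^3\le Cu^2$. Hence $HQ_u(T)\ge u^2-EM_1^3/H^2\ge(1-C/k)u^2$, which proves (a). ∎

### 3.2 Screened differences

Put $\Lambda=\frac12\log n$, $c_j=e^{-jk}$ and $\zeta_j=\Lambda^{-2}$. Let $J$ be the first index with $c_J\le\Lambda^{1/4}n^{-1/2}$, so $Jk\le\Lambda$ for large $n$. Define

$$G(x)=\max\Big\{\gamma^2,\ 1+\frac{\log(|x|\wedge1)}\Lambda\Big\}^{1/2}\in[\gamma,1]. \tag{2}$$

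Let $m_j=\lfloor\sigma^2/(9c_{j-1}^2)\rfloor$, and choose a constant $j_0$ such that $m_j\ge m_0$ for $j>j_0$.

For $j>j_0$ define $\tilde D_j$ at a given point as follows, using fresh observations at each stage.

- Run the screen of size $m_j$, and output 0 if it fails.
- If it passes, compute $D_j$, and output 0 if $A_j=A_{j-1}$.
- Otherwise repeat the screen until it has passed $k$ more times. If this takes $N'$ runs, output $D_jN'/k$.

The last stage is Haldane's inverse sampling [14]. Write $\beta_j$ and $s_j$ for the pass probability and mean cost of the screen. The negative binomial moments and Wald's identity give

$$E_\theta\tilde D_j=E_\theta D_j,\qquad E_\theta\tilde D_j^2\le\frac{1+1/k}{\beta_j}E_\theta D_j^2,$$

$$E_\theta\mathrm{cost}(\tilde D_j)=(1+k\pi_j)s_j+\beta_jE_\theta\mathrm{cost}(D_j).$$

For $\nu>0$ put $n_j=\nu H/(m_jG(c_j))$.

**Lemma 8.** For $k$ large and then $n$ large, every $\theta$ satisfies

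$$\sum_{j>j_0}\frac{E_\theta\tilde D_j^2}{n_j}\le\frac{\sigma^2}\nu\big(G(\theta)\mathbf 1\{\theta>0\}+\gamma\big), \tag{3}$$

$$\sum_{j>j_0}n_jE_\theta\mathrm{cost}(\tilde D_j)\le4\varphi(1)\,\nu\Lambda\,\big(1-G(\theta)+4\gamma\big). \tag{4}$$

*Proof of (3).* After multiplication by $\nu$, the $j$th term is at most

$$(1+1/k)\,\frac{m_jG(c_j)}{H\beta_j}\,(\theta^2+c_j^2/k)\,\pi_j .$$

We always have $H\beta_j\ge1/T$ and $m_j\le c_{j-1}^{-2}$. By Lemma 5(a), the levels with $\theta\le c_j$ contribute $O(J\Lambda^{-2})=o(1)$. By Lemma 5(b), those with $\theta\ge3c_{j-1}$ contribute at most $CT\,50^{-k}$, which is small for large $k$.

At the remaining levels $c_j<\theta<3c_{j-1}$. There $G(c_j)=G(\theta)+o(1)$ and Lemma 7(a) applies. The term is thus at most $(1+C/k)\sigma^2(G(\theta)+o(1))\pi_j$.

There are at most two such levels. If there are two, say $j$ and $j+1$, then $c_j<\theta<3c_j$ and

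$$\pi_j+\pi_{j+1}\le P(A_{j-1}=1)+1+P(A_{j+1}=0)\le1+\Lambda^{-2}+50^{-k}.$$

Adding the three contributions proves (3).

*Proof of (4).* Only $O(\log\Lambda)$ levels have $\Lambda^{-3}\le|\theta|/c_j\le\Lambda^3$. Together they contribute $O(\nu\log^3\Lambda)$.

At every other level, $\pi_j=o(1)$ and $E_\theta\mathrm{cost}(D_j)\le Ck/c_j^2\le CTm_j$. Lemma 7(b) or (c) then gives, for large $k$,

$$n_jE_\theta\mathrm{cost}(\tilde D_j)\le\frac{\nu\big(\varphi(1)\mathbf 1\{c_j>|\theta|\}\log T+2H+C\big)}{G(c_j)}\le\frac{\nu k\big(2\varphi(1)\mathbf 1\{c_j>|\theta|\}+\gamma\big)}{G(c_j)}.$$

Comparison with the integral of $(1-y)^{-1/2}$ gives

$$\sum_{j:\,c_j>|\theta|}\frac k{G(c_j)}\le2\Lambda(1-G(\theta)+\gamma)+O(1),\qquad\sum_j\frac k{G(c_j)}\le2\Lambda+O(1).$$

Since $12\varphi(1)>2$, (4) follows. ∎

### 3.3 The estimator

**Pilot.** Let $g=EG(\theta)$. Take $\lceil\Lambda^2\rceil$ points with $\lfloor n/\Lambda^3\rfloor$ observations each, and let $\hat g$ be the average of $G$ at their sample means. For large $n$, $G$ has Lipschitz constant at most $n^{(1-\gamma^2)/2}$. Hence $E(\hat g-g)^2=O(\Lambda^{-2})$. Set

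$$\nu=\frac{(1-\gamma)\,n}{8\varphi(1)\Lambda(1-\hat g+5\gamma)}.$$

**Main stage.** Every copy below uses a new point.

- For $j>j_0$, sum a Poisson($n_j$) number of copies of $\tilde D_j$ and divide by $n_j$. Given the pilot, this has mean $ED_j$ and variance $E\tilde D_j^2/n_j$.
- For $j\le j_0$, average $\lceil n/\sqrt\Lambda\rceil$ copies of $D_j$. This has mean cost $o(n)$ and variance $o(\Lambda/n)$.

The sum over $j$ estimates $E\theta_+$. Repeat the construction independently with $-\xi$ to estimate $E(-\theta)_+$. Estimate $E\theta$ from $\lceil n/\sqrt\Lambda\rceil$ single observations. Combine the three estimates using

$$\theta_+=\tfrac12\big(\theta+\theta_++(-\theta)_+\big).$$

**Error.** By (1), the squared bias is $o(\Lambda/n)$. By (3) and $g(1-g)\le1/4$, the mean squared error is at most

$$\frac{\sigma^2}4(g+2\gamma)E\frac1\nu+o\Big(\frac\Lambda n\Big)\le(1+C\gamma)\frac{\varphi(1)\sigma^2\Lambda}{2n}=(1+C\gamma)\frac{\sigma^2\log n}{4\sqrt{2\pi e}\,n}.$$

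**Budget.** If $|\hat g-g|\le\gamma$, then (4) bounds the conditional mean of the total cost by $(1-\gamma)n+o(n)$. The cost of $\tilde D_j$ has second moment $O(m_j^2\log^4\Lambda)$. So the conditional variance of the total cost is $O(\nu m_J\log^4\Lambda)=o(n^2/\Lambda)$.

By Chebyshev's inequality, the cost reaches $(1-\gamma/2)n$ with probability $o(1/\Lambda)$. If it does, abort and spend the remaining budget on the nonadaptive estimator of Section 2. This adds $o(\Lambda/n)$ to the mean squared error. Letting $\gamma\to0$ proves the upper bound in Theorem 1. ∎

## 4. Reduction of lower bounds to one Brownian path

Under $P_\theta$ let $B_t=W_t+\theta t$, with natural filtration $(\mathcal F_t)$. Let $\tau_1<\tau_2<\cdots$ be the successive times at which the increment of $B$ leaves the interval $(-(1-p)/\sigma,\ p/\sigma)$. Record $Y_i=1$ for an exit at the bottom and $Y_i=0$ otherwise.

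The $Y_i$ are i.i.d. Bernoulli with some parameter $\bar\eta(\theta)$. The function $\bar\tau(\theta)=E_\theta\tau_1$ is continuous and positive, with $\bar\tau(0)=1$. Wald's identity gives

$$p-\bar\eta(\theta)=\sigma\theta\,\bar\tau(\theta). \tag{5}$$

Let $\mu$ be a law on $[-b,b]$, and put $\bar\tau_b=\max_{|\theta|\le b}\bar\tau(\theta)$. Write $E_\mu$ for expectation with $\theta\sim\mu$. In the *coin model* with prior $\mu$, each newly visited point receives an independent $\theta\sim\mu$ and has success probability $\bar\eta(\theta)$.

**Guarantees for all surfaces hold in the coin model.** Divide the cube into small congruent cubes, and give them independent values $\eta=\bar\eta(\theta)$ with $\theta\sim\mu$. As the mesh tends to 0, for bounded $f$,

$$\int_Sf(\eta(x))\,dx\ \to\ \psi(\mu):=|S|\int f(\bar\eta)\,d\mu\quad\text{in }L^2 .$$

A run on this random surface can be coupled with a run in the coin model until two distinct visited points share a cube. Within any fixed number of steps, the probability of that event tends to 0.

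So a bound on the expected number of experiments passes to the coin model, and the transcripts converge in total variation. Bounds on error probability and on mean squared error pass as well, with target $\psi(\mu)$, since we may clip the estimator to a bounded interval.

The next lemma reduces many coins to one, in the spirit of Lee and Valiant [11]. Consider priors $(\mu_a)_{|a|\le a_0}$ on $[-b,b]$ whose densities with respect to $\mu_0$ are polynomial in $a$, bounded, and bounded away from 0. Let $h_a=\partial_a\log(d\mu_a/d\mu_0)$.

**Lemma 9.** Suppose that, for every $a$ and every stopping time $\tau>0$ with $E_{\mu_a}\tau<\infty$,

$$E_{\mu_a}\big(E_{\mu_a}[h_a\mid\mathcal F_\tau]\big)^2\le I\,E_{\mu_a}\tau. \tag{6}$$

(a) If $\psi(\mu_a)$ is affine in $a$ with slope $\psi'$, then every procedure with expected budget $n$ has worst-case mean squared error at least

$$\frac{\psi'^2}{I\bar\tau_bn+\pi^2/a_0^2}.$$

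For nonadaptive procedures it suffices that (6) holds for $\tau=\tau_K$ with $K$ deterministic.

(b) If $\mu_a=(1+ah)\mu_0$ and $\|ah\|_\infty\le1/2$, then with budget $n$ the Kullback–Leibler divergence of the transcript law under $\mu_0$ from that under $\mu_a$ is at most $a^2I\bar\tau_bn$.

*Proof.* First suppose that the number of experiments is bounded. Let $y_i$ be the string of responses at the $i$th distinct point, and let $N_i$ be its length. The score of the transcript is $\sum_i\chi(y_i)$, where $\chi(y)=E_{\mu_a}[h_a\mid y]$. As the experiment proceeds, each summand is a mean-zero martingale, and only one of them moves at each step. They are therefore orthogonal.

Condition on the private randomness and on the entire response sequences of the other points. Then $N_i$ is a bounded stopping time for the responses at point $i$. Generate these responses from $B$, and apply (6) to $\tau=\tau_{N_i}$. Jensen's inequality and Wald's identity give $E\chi(y_i)^2\le I\bar\tau_bEN_i$. So the Fisher information is at most $I\bar\tau_bn$. In a nonadaptive procedure, $N_i$ is deterministic after this conditioning.

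The van Trees inequality [15] bounds the Bayes risk below by $\psi'^2$ divided by the sum of the mean Fisher information and the information of the prior on $a$. The prior density $a_0^{-1}\cos^2(\pi a/2a_0)$ has information $\pi^2/a_0^2$. This proves (a) for bounded procedures. The general case follows by truncation and bounded convergence.

In (b), the divergence equals $-\sum_iE_{\mu_0}\log(1+a\chi(y_i))$, with $\chi$ computed under $\mu_0$. Now use $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$. ∎

## 5. The sharp information inequality

The boundary $\sqrt t$ is classically the critical one for finiteness of mean exit times [16]. Here it enters through a potential function. Let $v=0$ on $[-1,1]$, and for $|z|>1$ put

$$v(z)=(z^2-1)\int_1^{|z|}\frac{1-x\varphi(x)/\varphi(1)}{(x^2-1)^2\,\varphi(x)}\,dx .$$

Since $x\varphi(x)$ is maximal at $x=1$, the integrand is nonnegative and extends smoothly to $x=1$. So $v\ge0$, and $v$ is $C^1$ and piecewise $C^2$. By l'Hôpital's rule,

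$$v(z)\sim\frac1{|z|^3\varphi(z)}\qquad(|z|\to\infty). \tag{7}$$

**Lemma 10.** Every stopping time $0<\tau<\infty$ of standard Brownian motion satisfies

$$E\big[\tau\,v(W_\tau/\sqrt\tau)\big]\le\frac{E\tau}{2\varphi(1)}.$$

*Proof.* Put $w=z^2-1$. For $z>1$ we have $\varphi\cdot(wv'-w'v)=1-z\varphi(z)/\varphi(1)$. Differentiating gives $v''-zv'+2v=1/\varphi(1)$. Thus $V(y,t)=t\,v(y/\sqrt t)$ satisfies, almost everywhere,

$$\partial_tV+\tfrac12\partial_y^2V=\frac{\mathbf 1\{|y|>\sqrt t\}}{2\varphi(1)}.$$

Itô's formula applies because $v'$ is locally Lipschitz. Localization and Fatou's lemma give, for $t>0$,

$$E[V(W_\tau,\tau);\ \tau>t]\le t\int v\varphi+\frac{E\tau}{2\varphi(1)}.$$

The integral is finite by (7). Let $t\downarrow0$. ∎

We now construct the least favourable prior. Let $\gamma\in(0,1/10]$ and $b>0$, and treat $\Lambda$ as a free large parameter. With $G$ as in (2), put $F(x)=G(x/b)$ and $\kappa=1/(2\sqrt\Lambda)$.

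Let $\mu$ be the symmetric law with $\mu([-x,x])=F(x)$. It has an atom of mass $\gamma$ at 0, and density $\kappa^2/(F(\theta)|\theta|)$ on

$$\Theta=\{be^{-(1-\gamma^2)\Lambda}\le|\theta|\le b\}.$$

Put $h(\theta)=F(\theta)/(\kappa|\theta|)$ on $\Theta$, and choose $h(0)$ so that $\int h\,d\mu=0$. On $\Theta$,

$$h\,d\mu=\kappa\,\theta^{-2}d\theta,\qquad h^2d\mu=F(\theta)|\theta|^{-3}d\theta.$$

For large $\Lambda$ it follows that

$$\int h\,\theta_+\,d\mu=\tfrac12(1-\gamma^2)\sqrt\Lambda,\qquad\|h\|_\infty\le2\sqrt\Lambda\,e^\Lambda/b. \tag{8}$$

**Proposition 11.** If $\Lambda\ge\Lambda_0(\gamma)$, every stopping time $\tau>0$ with $E_\mu\tau<\infty$ satisfies

$$E_\mu\big(E_\mu[h\mid\mathcal F_\tau]\big)^2\le\frac{(1+\gamma)^9}{2\varphi(1)}\,E_\mu\tau .$$

*Proof.* Write $z=B_\tau/\sqrt\tau$ and $u=\theta\sqrt\tau$. On $\mathcal F_\tau$, the likelihood ratio of $P_\theta$ to $P_0$ is

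$$L_\theta=e^{uz-u^2/2}=\varphi(z-u)/\varphi(z).$$

The left side of the claim equals $E_0[U^2/\bar L]$, where $U=\int hL_\theta\,d\mu$ and $\bar L=\int L_\theta\,d\mu\ge\gamma$. Lemma 10 and the atom at 0 give

$$E_0[\tau(1+v(z))]\le C\gamma^{-1}E_\mu\tau. \tag{9}$$

For $\rho\ge1$, split $U=U_1+U_2$ with $U_1=\int_{|u|>\rho}hL_\theta\,d\mu$.

*Step 1: the term $U_2$.* By symmetry and $\int h\,d\mu=0$,

$$U_2=\kappa\int_\Theta\big(\cosh(uz)e^{-u^2/2}\mathbf 1\{|u|\le\rho\}-1\big)\,\theta^{-2}d\theta .$$

In absolute value the bracket is at most $u^2\cosh z$ for $|u|\le1$, and at most $e^{\rho|z|}$ otherwise. So $|U_2|\le4\kappa\sqrt\tau\,e^{\rho|z|}$. By (7), $e^{2\rho|z|}\le e^{4\rho^2+z^2/4}\le Ce^{4\rho^2}(1+v(z))$. With (9) this gives

$$E_0[U_2^2/\bar L]\le C\gamma^{-2}e^{4\rho^2}\Lambda^{-1}E_\mu\tau. \tag{10}$$

*Step 2: the term $U_1$, away from the likelihood peak.* By Cauchy–Schwarz,

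$$\frac{U_1^2}{\bar L}\le\int_{|u|>\rho}h^2L_\theta\,d\mu\le\frac\tau{\varphi(z)}\int_{|u|>\rho}F(u/\sqrt\tau)\,|u|^{-3}\varphi(z-u)\,du. \tag{11}$$

Where $|u-z|>\gamma|u|$ we have $|z|\le(1+1/\gamma)|u-z|$. This region therefore contributes at most

$$\frac{C_\gamma\,\rho^{-3}\,\tau}{(1+|z|)^3\varphi(z)}\le C_\gamma\,\rho^{-3}\,\tau(1+v(z)),$$

where $C_\gamma$ denotes constants depending only on $\gamma$. By (9), its $P_0$-expectation is at most $C_\gamma\rho^{-3}E_\mu\tau$.

*Step 3: the peak.* The remaining region, $|u-z|\le\gamma|u|$, is empty unless $|z|\ge\rho/2$. On it, $|z|/(1+\gamma)\le|u|\le2|z|$. For large $\Lambda$ we have $F(2x)\le(1+\gamma)F(\gamma x)$ for all $x$. So this region contributes at most

$$(1+\gamma)^4\,\frac{\tau\,\mathbf 1\{|z|\ge\rho/2\}}{|z|^3\varphi(z)}\ \mu\{\theta:|\theta|\sqrt\tau\le\gamma|z|\}.$$

For $\theta$ in the last set put $z_\theta=z-\theta\sqrt\tau$. Then $\rho/4\le|z_\theta|\le(1+\gamma)|z|$. For large $\rho$, (7) gives

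$$\frac1{|z|^3\varphi(z)}=\frac{L_\theta}{|z|^3\varphi(z_\theta)}\le(1+\gamma)^4L_\theta\,v(z_\theta).$$

Under $P_\theta$ we have $z_\theta=W_\tau/\sqrt\tau$. By Lemma 10, the expected contribution of the peak is at most

$$(1+\gamma)^8\int E_\theta[\tau\,v(z_\theta)]\,\mu(d\theta)\le\frac{(1+\gamma)^8}{2\varphi(1)}E_\mu\tau .$$

Choose $\rho$ large and then $\Lambda$ large, and combine the bounds for $U_1$ and $U_2$ by Minkowski's inequality. ∎

Now let $\mu_a=(1+ah)\mu$ with $\|ah\|_\infty\le\iota<1$, and write $\bar h=E_\mu[h\mid\mathcal F_\tau]$. The left side of (6) equals $E_\mu[\bar h^2/(1+a\bar h)]$, and $E_\mu\tau\le E_{\mu_a}\tau/(1-\iota)$. So an information bound at $a=0$ yields (6) with an extra factor $(1-\iota)^{-2}$.

## 6. Proofs of the lower bounds

### Theorem 1 and Theorem 4(a)

Take $f(y)=(p-y)_+$ and

$$b=1/\log n,\qquad\Lambda=(\tfrac12-\gamma)\log n,\qquad a_0=n^{-1/2}\log n .$$

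Then $a_0\|h\|_\infty\to0$ and $\bar\tau_b\to1$. By (5) and (8),

$$\psi'=(1+o(1))\,|S|\,\sigma(1-\gamma^2)\sqrt\Lambda/2 .$$

For large $n$, Lemma 9(a) and Proposition 11 bound the minimax risk below by

$$(1-C\gamma)\,\frac{|S|^2\sigma^2\Lambda}4\cdot\frac{2\varphi(1)}n .$$

Letting $\gamma\to0$ gives the constant in Theorem 1. The bound also holds for expected budgets, so it completes Theorem 4(a).

For nonadaptive procedures, fix $\gamma=1/10$ and let $\tau=\tau_K$ with $K$ deterministic. Then $E_\theta\tau^2\le CK^2$ and $E_\mu\tau\ge K/C$. The first inequality in (11) gives

$$E_0\frac{U_1^2}{\bar L}\le\int_\Theta\frac{P_\theta(\tau>\rho^2/\theta^2)}{|\theta|^3}\,d\theta\le\int_{\mathbb R}\frac{\min(1,CK^2\theta^4/\rho^4)}{|\theta|^3}\,d\theta\le\frac{CK}{\rho^2}.$$

Take $\rho^2=\frac18\log\Lambda$ here and in (10). Then (6) holds with $I=C/\log\Lambda$. Lemma 9(a) gives a lower bound of order $\Lambda\log\Lambda/n$. ∎

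### Theorem 2

We use the Bretagnolle–Huber inequality [17, Chapter 2]: the two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$. A test with both errors at most $\delta\le1/8$ therefore needs $\mathrm{KL}\ge\frac13\log(1/\delta)$.

A calibrated output has $\hat\lambda=1$ when $\eta\equiv p$, and $\hat\lambda<1$ when $\eta\equiv p-2\alpha$. The divergence between these two transcripts is at most $C\alpha^2n$. This proves the lower bound when $\alpha/\varepsilon$ is bounded.

Now suppose $\alpha/\varepsilon$ is large, and let $S=S_{1/2}$. Consider surfaces that vanish outside $S$ and satisfy $|\eta-p|\le\alpha$ on $S$. Experiments outside $S$ are then uninformative. We have $R_\eta(S)\le\alpha/2$ and

$$R_\eta(S_\lambda)=R_\eta(S)+p(\lambda-\tfrac12)\qquad(\lambda\ge\tfrac12).$$

If $\hat\lambda$ is calibrated, it follows that $\alpha-p(\hat\lambda-\frac12)$ is within $\varepsilon$ of $R_\eta(S)$.

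Use the prior of Section 5 with $\gamma=1/10$ and $\Lambda=\frac12\log(\alpha/\varepsilon)$. Let $b$ be a small constant multiple of $\alpha$, so that $|\bar\eta-p|\le\alpha$ on $[-b,b]$. Take $a=C\varepsilon/\sqrt\Lambda$, with $C$ large enough that $\psi(\mu_a)-\psi(\mu_0)\ge3\varepsilon$. By (8), $\|ah\|_\infty\le C\sqrt{\varepsilon/\alpha}\le1/2$.

The procedure thus tests $\mu_0$ against $\mu_a$ in the coin model with both errors at most $\delta$. Lemma 9(b) and Proposition 11 give $\log(1/\delta)\le C\varepsilon^2n/\Lambda$, as required. ∎

### Theorem 4(b)

Take $p=1/2$, so that $\bar\eta(\theta)=1/(1+e^{2\theta})$, and let $S$ be the whole cube. For finite sums $\theta=\sum_{l\ge1}d_l4^{-l}$ with digits $d_l\in\{-1,0,1\}$, define

$$f(\bar\eta(\theta))=\sum_l|d_l|\,4^{-l}.$$

Suppose two expansions first differ at digit $l$. Then the values of $\theta$ differ by at least $4^{-l}/3$, and the values of $f$ differ by at most $4\cdot4^{-l}/3$. So $f$ is well defined and extends to a Lipschitz function on $[0,1]$.

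Let $l_0=\lfloor\log_4\sqrt n\rfloor$, $a_0=4^{-l_0}/2$ and $e_l=a4^l$. Under $\mu_a$, the digits beyond $l_0$ vanish, and the others are independent with

$$P(d_l=0)=\frac{1-e_l}2,\qquad P(d_l=1)=P(d_l=-1)=\frac{1+e_l}4 .$$

Then $\psi'=l_0/2$. The score is $h_a=\sum_l4^l\chi_l$, where $\chi_l=1/(1+e_l)$ if $d_l\ne0$ and $\chi_l=-1/(1-e_l)$ otherwise.

Condition on $\mathcal F_\tau$ and on all digits except $d_l$, and put $\theta'=\theta-d_l4^{-l}$. By Bayes' formula, the conditional mean of $\chi_l$ is

$$\frac{Z_l-1}{(1+e_l)Z_l+1-e_l},\qquad\text{where }Z_l=\cosh\big(4^{-l}(B_\tau-\theta'\tau)\big)\,e^{-16^{-l}\tau/2}.$$

Since $|e_l|\le1/2$, its absolute value is at most $\min(2,|\log Z_l|)$.

Put $Q=\sqrt\tau+|W_\tau|$. If $4^{-l}Q\le1$, then $|B_\tau-\theta'\tau|\le Q$, and so $|\log Z_l|\le16^{-l}Q^2$. By the tower property,

$$\big|E[h_a\mid\mathcal F_\tau]\big|\le E\Big[2\sum_l4^l\min(1,16^{-l}Q^2)\ \Big|\ \mathcal F_\tau\Big]\le C\,E[Q\mid\mathcal F_\tau].$$

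Wald's identity gives $EQ^2\le4E\tau$, so (6) holds with $I=C$. By Lemma 9(a), expected cost $n$ forces a mean squared error of order at least $\log^2n/n$. ∎

### Proposition 3

Fix $\eta$. Attach independent uniform variables to the cubes of a fine partition, and let $U(x)$ be the variable of the cube containing $x$. Put $\tilde\eta(x)=\mathbf 1\{U(x)\le\eta(x)\}$.

The procedure never repeats a point. By the coupling of Section 4, its transcript under the random surface $\tilde\eta$ converges in total variation to its transcript under $\eta$ as the mesh tends to 0.

Also, $R_{\tilde\eta}(S_\lambda)\to p\int_{S_\lambda}(1-\eta)$ in probability. The convergence is uniform in $\lambda$, because both sides are 1-Lipschitz in $\lambda$. Apply the assumed guarantee to $\tilde\eta$ and pass to the limit. ∎
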